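\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=black]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\prob}{\mathrm{Pr}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\fl}{\mathrm{flat}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{Optimal frequency recovery from count-min sketches without a prior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
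This paper determines the asymptotic form of the posterior distribution of a symbol's frequency given an entire count-min sketch with $D$ hash functions of width $J$. We prove a finite-sample total variation bound between this posterior and a product formula in the $D$ counters of the query. The bound holds even for an oracle that knows all the counts in the data. For queries spread over order $J$ symbols, it vanishes on every data set of size $n=o(J^2)$, which is sharp, and on power-law data of size up to $e^{o(J)}$. The noise distribution in the formula can be estimated from the sketch. This gives a decoder that uses no prior and is locally asymptotically minimax, for every bounded loss, among all decoders with access to the whole sketch. We also prove that the posteriors under the Pitman-Yor prior and all other stable Poisson-Kingman priors merge in total variation with one explicit distribution that has no hyperparameters. A companion result, in Wasserstein distance, covers general priors in the absence of heavy hitters.
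\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

The count-min sketch (CMS) of \citet{CM05} compresses $n$ data points into a $D\times J$ array of counters. Each of $D$ hash functions sends every symbol to one of $J$ buckets, and a counter records how many data points fall in its bucket. In \emph{frequency recovery}, one is given a query symbol and must estimate how many times it occurred. The classical answer is the smallest of the $D$ counters to which the query is hashed.

The Bayesian nonparametric (BNP) approach replaces this answer by a posterior distribution. \citet{CMA18} used a Dirichlet process (DP) prior, and \citet{DFP21,DFP23} used priors with power-law tails, including the Pitman-Yor process (PYP). These works condition only on the queried counters and combine the rows by multiplying likelihoods. \citet{BFS23a} pointed out that this may discard information. For $D=1$, they computed the posterior given the whole sketch under Poisson-Kingman (PK) priors, and showed that within their class the queried counter is sufficient only for the DP.

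Three questions remain. First, what is the posterior given the whole sketch when $D\ge2$? The rows are built from the same counts, so they are dependent, and the product rule is not exact \citep{BFS23b}. Second, is there a usable form of the posterior for power-law data? Even for $D=1$, the exact PYP formula is a $J$-fold sum, and \citet{BFS23a} list large-sample approximations with error bounds as an open problem. Third, is a prior needed at all? A worst-case analysis of linear estimators led \citet{BFS23b} to argue that it is. We address all three questions for wide sketches.

\subsection{Preview of our contributions}

\subsubsection{The posterior given the whole sketch}

Let $p$ be the distribution of a counter, $w$ the prior distribution of the query's frequency, and $c_1,\dots,c_D$ the queried counters. Theorem~\ref{thm:main} bounds the expected total variation distance between the posterior given the whole sketch and
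\[
\pi_{w,p}(l\mid\bc)\ \propto\ w(l)\prod_{d=1}^Dp(c_d-l).
\]
The bound is finite-sample and needs no model for the data. It is governed by a \emph{dynamic range}, which compares the spread of $p$ with the scale on which $p$ has no concentrated mass. This range is $o(J)$ for all data sets with $n=o(J^2)$, and it is bounded for power-law data. At $n\asymp J^2$ the product formula can fail.

\subsubsection{Instance-optimal recovery without a prior}

We estimate $p$ from a small part of the sketch and use the product formula with a flat $w$. Theorem~\ref{thm:minimax} shows that the resulting decoder attains the local minimax risk, with the exact constant, around each data set in the two classes above. The competing decoders may use all $DJ$ counters and may be tailored to that data set.

\subsubsection{Merging of BNP posteriors}

Theorem~\ref{thm:pyp} shows that the same prior-free distribution is, asymptotically, the exact posterior under the PYP and all other stable PK priors, for any fixed $D$. Neither the discount nor the mass parameter has to be estimated. When there are no heavy hitters, $w$ matters, and Theorem~\ref{thm:balanced} shows that it too can be learned from the sketch.

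\subsection{Related work}

The closest work outside BNP is that of \citet{Ting18}. He proposed to treat the queried counters as a sample from a location family, with an error distribution estimated from the other counters. For random counts and a fixed mean number of symbols per bucket, he showed that the resulting Bayes estimator approaches the one based on the true error distribution. Our decoder follows his proposal, and in the location model it is the estimator of \citet{Pit39}. What we add is a proof that no use of the rest of the sketch can do better, the conditions under which this is true, and guarantees when the number of symbols per bucket is unbounded. \citet{BFS23b} obtain optimality among linear estimators for $D=1$, and \citet{SF22} obtain valid intervals by conformal inference. Decoders that can enumerate the symbols in the data, as in \citet{Lu08}, solve a different problem and can be more accurate.

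Theorem~\ref{thm:main} resembles results that compare simple and permutation-invariant rules in compound decision problems \citep{GR09,HNW24,LH25}. There, each parameter is observed with independent noise. Here there is no external noise, since the noise in a counter consists of the other unknown counts. Our proofs borrow the entropy chain rule approach to finite de Finetti theorems \citep{GK21}, superadditivity of relative entropy as in \citet{Csi84}, tensorization of maximal correlation \citep{Wit75}, and Fourier bounds on concentration functions \citep{Ess68}. One of our estimators of $p$ thresholds the empirical characteristic function, as in \citet{ADD23}; see also \citet{DKS15}.

\subsection{Organization of the paper}

Section~\ref{sec:post} introduces the model and states the main bound. Section~\ref{sec:free} develops the prior-free decoder, and Section~\ref{sec:bnp} treats BNP posteriors. Section~\ref{sec:disc} discusses limitations and open problems. All proofs are in the Appendix.

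\section{Frequency recovery from the whole sketch}\label{sec:post}

\subsection{Problem statement and setup}\label{sec:setup}

Let $J\ge8$, $D\ge1$ and $[J]=\{1,\dots,J\}$. We use one model for both fixed and random data. There are finitely many candidate symbols $k$. Each has a count $f_k\in\N_0$, a probability $\lambda_k\in(0,1]$ of being present, and a query weight $w_k\ge0$, with $\sum_kw_k=1$. The query $\kappa$ is drawn from $(w_k)$ and is present. Every other candidate is present independently with probability $\lambda_k$. The hash values $h_d(k)$ are independent and uniform on $[J]$, and the sketch $\bC$ has entries
\begin{equation}\label{eq:model}
C_{d,j}=\sum_{k\text{ present}}f_k\,I(h_d(k)=j),\qquad d\in[D],\ j\in[J].
\end{equation}
A \emph{decoder} observes $\bC$ and the query's buckets $\bj=(j_1,\dots,j_D)$, where $j_d=h_d(\kappa)$. Write $c_d=C_{d,j_d}$ and $\bc=(c_1,\dots,c_D)$. The target is $f=f_\kappa$, whose distribution we denote by $w(\cdot)$. The object of study is
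\[
\Pi=\prob[f\in\cdot\mid\bC,\bj].
\]

\emph{Fixed data sets} correspond to $\lambda_k\equiv1$, and then $n=\sum_kf_k$. In this case $\Pi$ is the posterior of an oracle that knows all the counts but not the symbols to which they belong.

\emph{The BNP model} takes $X_1,\dots,X_{n+1}$ to be a sample from a random discrete distribution, sketches the first $n$ points, and queries $X_{n+1}$. Hash values are independent and uniform when the atoms are drawn independently from a base measure that the hash functions split into $J^D$ cells of equal mass. Condition on the multiset of counts of all $n+1$ points, and add one to the queried counters. By exchangeability, this gives a fixed data set with $w_k\propto f_k$ and $f=f_{X_{n+1}}+1$. Hence the posterior under any prior is an average of oracle posteriors.

\emph{Poisson profiles} have a Poisson number of symbols with count $l$, with mean $J\nu(l)$, independently over finitely many $l$. The query is an additional symbol whose count is drawn from $w(\cdot)$. This is the limit, as $i\to\infty$, of $i$ candidates of each count $l$, with presence probability $J\nu(l)/i$ and weight $w(l)/i$. The law of $(f,\bC,\bj)$ converges in total variation, and the quantities defined below converge too. Our bounds therefore hold for Poisson profiles, and for their union with a fixed data set.

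\subsection{The noise distribution and its dynamic range}

Let $p$ be the law of $N=\sum_kf_kB_k$, where the $B_k$ are independent Bernoulli variables with parameters $\lambda_k/J$. Fix $b\in(0,1]$, which enters only the analysis, and define
\begin{equation}\label{eq:scales}
\begin{gathered}
\psi(t)=\frac1J\sum_k\lambda_k(1-\cos tf_k),\qquad
\frac1\sigma=\frac1{2\pi}\int_{-\pi}^{\pi}e^{-\psi(t)/8}\,\dd t,\\
L=1+\min_{z\in\Z}\big(\E|N-z|^b\big)^{1/b}.
\end{gathered}
\end{equation}
Thus $L$ measures the spread of a counter, while $\sigma\ge1$ and no atom of $p$ exceeds $1/\sigma$. We call $L/\sigma$ the \emph{dynamic range}, and set
\begin{equation}\label{eq:eps}
\eps=\frac{1+\log L}{J}+\Big(\frac{L}{J\sigma}\Big)^{b/3}.
\end{equation}
Unless stated otherwise, constants implied by $\lesssim$ and $O(\cdot)$ depend only on $b$.

\begin{prp}\label{prp:range}
(i) Every fixed data set satisfies $L/\sigma\le L\le1+n/J$. Hence $\eps\to0$ whenever $J\to\infty$ and $n=o(J^2)$.

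(ii) Suppose that, for some $\alpha\in(0,1)$ and $B,n\ge1$,
\begin{equation}\label{eq:pl}
\begin{aligned}
\sum_k\lambda_kI(f_k\ge x)&\le B(n/x)^\alpha&&\text{for }x\ge1,\\
\sum_k\lambda_kI(x/2\le f_k\le x)&\ge B^{-1}(n/x)^\alpha&&\text{for }1\le x\le n/B.
\end{aligned}
\end{equation}
If $b<\alpha$, then $L\lesssim1+nJ^{-1/\alpha}\lesssim\sigma$, with constants depending on $(\alpha,b,B)$. Hence $\eps\to0$ whenever $J\to\infty$ and $\log n=o(J)$.
\end{prp}

See Appendix~\ref{app:range} for the proof. Condition \eqref{eq:pl} describes Zipf-like counts with exponent $1/\alpha$, up to constant factors.

\subsection{General posterior distribution}

For probability mass functions $v$ and $g$ on $\N_0$, define distributions on $l\in\Z$ by
\begin{equation}\label{eq:product}
\pi_{v,g}(l\mid\bc)\propto v(l)\prod_{d=1}^Dg(c_d-l),\qquad
\pi_{\fl,g}(l\mid\bc)\propto\prod_{d=1}^Dg(c_d-l).
\end{equation}
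If a normalizing constant vanishes, we use the point mass at $\min_dc_d$. We usually omit $\bc$ from the notation.

\begin{thm}\label{thm:main}
Under the model \eqref{eq:model}, let $A=\max\{1,\,J\max_kw_k/\lambda_k\}$. Then
\begin{equation}\label{eq:main}
\E\,\TV(\Pi,\pi_{w,p})\lesssim(AD^2\eps)^{1/4}.
\end{equation}
If $w(\cdot)$ is uniform on $H$ consecutive integers, then also
\begin{equation}\label{eq:mainflat}
\E\,\TV(\Pi,\pi_{\fl,p})\lesssim(AD^2\eps)^{1/4}+(L/H)^b.
\end{equation}
\end{thm}

See Appendix~\ref{app:main} for the proof. The factor $A$ asks that the query be spread over many symbols. It equals one for a uniform choice among at least $J$ symbols. For a Poisson profile it is $\max\{1,\max_lw(l)/\nu(l)\}$. The depth $D$ may grow with $J$. Queries that are heavy hitters are treated in Theorems~\ref{thm:minimax} and~\ref{thm:pyp}, by applying \eqref{eq:mainflat} to a small piece of their count.

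The counters are far from independent. All rows have the same sum, so for $D\ge2$ any one counter is a function of the others. The proof shows instead that the sketch is within relative entropy $O(DJ\eps)$ of an array of independent counters. It then hides the query among many other symbols whose buckets are revealed, and divides this entropy among them.

Some restriction on the data is necessary, and the threshold in Proposition~\ref{prp:range}(i) cannot be improved.

\begin{prp}\label{prp:sharp}
Consider the fixed data set with counts $J+1,\dots,2J$ and a uniformly chosen query, so that $n\le2J^2$ and $A=1$. For every fixed $D$,
\[
\liminf_{J\to\infty}\E\,\TV(\Pi,\pi_{w,p})>0.
\]
\end{prp}

See Appendix~\ref{app:sharp} for the proof.

\section{Frequency recovery without a prior}\label{sec:free}

\subsection{Estimation of the noise distribution}

Fix $1\le m\le J/2$. Let $U=(U_1,\dots,U_m)$ be the $m$ counters that cyclically follow the query's bucket in the first row. We consider two estimators $\hat p=\hat p(U)$.

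The \emph{empirical estimator} is the empirical distribution of $U$. It requires $m\gg L$, which is too much when the counters are large. For the \emph{spectral estimator}, let $n\ge1$ be a known upper bound on the mean of $p$, such as the sample size, and put
\[
\hat\varphi(t)=\frac1m\sum_{i=1}^me^{\mathrm itU_i},\qquad\tau=5\sqrt{\frac{\log(nJ)}{m}}.
\]
Let $g\in\ell^2(\Z)$ have Fourier transform $\hat\varphi\,I(|\hat\varphi|>2\tau)$. Let $\tilde g$ be the $\ell^2$ projection of $g$ onto the nonnegative sequences on $\N_0$ with sum at most one. Then $\hat p$ is $\tilde g$ rescaled to have sum one, or the point mass at zero if $\tilde g=0$.

Call a sketch \emph{free} if it is generated as in \eqref{eq:model} with no symbol forced to be present. With $U^\circ$ denoting $m$ counters from one row of a free sketch, define
\[
\delta=\frac mJ+\eps+\E\,\TV(\hat p(U^\circ),p).
\]

\begin{thm}\label{thm:est}
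(i) For any estimator $\hat p(U)$, both $\E\,\TV(\pi_{w,\hat p},\pi_{w,p})$ and $\E\,\TV(\pi_{\fl,\hat p},\pi_{\fl,p})$ are $O(D\delta)$.

(ii) The empirical estimator satisfies $\delta\lesssim m/J+\eps+(L/m)^{b/3}$.

(iii) The spectral estimator satisfies $\delta\lesssim m/J+\eps+(\tau L/\sigma)^{b/3}$.
\end{thm}

See Appendix~\ref{app:est} for the proof. We call a sequence of data sets, with $J\to\infty$, \emph{regular} if one of the following holds.
\begin{enumerate}
\item[(a)] $n=o(J^2)$. We then use the empirical estimator with $m=\lceil\sqrt{n+J}\rceil$.
\item[(b)] $L/\sigma$ is bounded and $\log n=o(J)$. We then use the spectral estimator with $m=\lceil\sqrt{J\log(nJ)}\rceil$.
\end{enumerate}
In both cases $\eps\to0$ and $\delta\to0$.

\subsection{Instance optimality}

Fix a data set, and let the query be one more symbol with an arbitrary nonrandom count $f$. Let $\ell:\Z\to[0,1]$ be any loss function. An estimator $T:\Z^D\to\Z$ is \emph{equivariant} if adding $l$ to all its arguments adds $l$ to its value. Define
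\begin{equation}\label{eq:pitman}
r_\ell(p)=\inf_{T\text{ equivariant}}\E\,\ell(T(\bN))=\E\inf_{u\in\Z}\sum_l\ell(u-l)\,\pi_{\fl,p}(l\mid\bN),\qquad\bN\sim p^{\otimes D}.
\end{equation}
The second equality follows by conditioning on the differences $N_d-N_1$. Our decoder $\hat f$ minimizes $\sum_l\ell(u-l)\pi_{\fl,\hat p}(l\mid\bc)$ over $u$, to within $1/J$, with an equivariant choice of minimizer.

No decoder can compete with one that has the answer built in, so optimality must refer to a neighbourhood. For $\eta\in(0,1)$ and $f_0\in\N_0$, put $H=\lceil L/\sqrt\eta\rceil$. Let $\mathcal N_\eta$ consist of the configurations obtained by adding to the data set at most $2\eta J$ new symbols with counts at most $H$, and giving the query a count in $\{f_0+1,\dots,f_0+H\}$. The new symbols affect at most a fraction $2\eta$ of each row, and their total count is at most $4\sqrt\eta\,(n+J)$.

\begin{thm}\label{thm:minimax}
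For every fixed data set and every loss $\ell:\Z\to[0,1]$,
\begin{align}
\sup_{f}\E\,\ell(\hat f-f)&\le r_\ell(p)+O(D\delta),\label{eq:upper}\\
\inf_{\tilde f}\max_{\mathcal N_\eta}\E\,\ell(\tilde f-f)&\ge r_\ell(p)-O\big((D^2\eps/\eta)^{1/4}+D\eta^{b/2}\big),\label{eq:lower}
\end{align}
where the infimum is over all decoders $\tilde f(\bC,\bj)$. Along a regular sequence with $D$ fixed, as $J\to\infty$ and then $\eta\to0$, both the minimax risk over $\mathcal N_\eta$ and the maximal risk of $\hat f$ over $\mathcal N_\eta$ equal $r_\ell(p)+o(1)$.
\end{thm}

See Appendix~\ref{app:minimax} for the proof. The loss may depend on $J$ and on the data set, so it can measure errors on the scale of the noise, or on any finer scale. The proof of \eqref{eq:upper} also gives calibration. An equivariant set with probability at least $1-\beta$ under $\pi_{\fl,\hat p}$ contains $f$ with probability at least $1-\beta-O(D\delta)$, whatever the value of $f$.

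\section{BNP frequency recovery}\label{sec:bnp}

\subsection{Results under power-law priors}

We now consider the BNP model of Section~\ref{sec:setup}. Call a prior \emph{$\alpha$-stable} if the law of its ranked probabilities is absolutely continuous with respect to that under $\mathrm{PYP}(\alpha,0)$. This includes $\mathrm{PYP}(\alpha,\gamma)$ for every $\gamma>-\alpha$, the normalized generalized Gamma process, and every PK prior obtained by reweighting the total mass of the $\alpha$-stable random measure \citep{PY97,Pit03}.

\begin{thm}\label{thm:pyp}
Fix $D$ and a prior that is $\alpha$-stable for some $\alpha\in(0,1)$, or is a mixture over $\alpha$ of such priors. Let $J\to\infty$ with $\log n=o(J)$, and let $\hat p$ be the spectral estimator with $m=\lceil\sqrt{J\log(nJ)}\rceil$. Then
\[
\E\,\TV\big(\prob[f_{X_{n+1}}\in\cdot\mid\bC,\bj],\ \pi_{\fl,\hat p}(\cdot\mid\bc)\big)\longrightarrow0.
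\]
\end{thm}

See Appendix~\ref{app:pyp} for the proof. The approximating distribution is the same for all these priors, and it involves a single sum. The reason is that $X_{n+1}$ typically has frequency of order $n$, while the noise has order $nJ^{-1/\alpha}$. On the latter scale the prior is flat.

In particular, the posterior lies within $O_P(1+nJ^{-1/\alpha})$ of the queried counters. This differs from the approximation in \citet[Theorem 4]{BFS23a}, which shrinks the counter by a factor of order $1/J$. Their iterated limit makes the query's bucket negligible relative to all the others, whereas Theorem~\ref{thm:pyp} describes the sketches that the prior typically generates.

\subsection{Results in the absence of heavy hitters}

When the query's frequency is comparable to the mean counter $M=n/J$, the flat formula is no longer the posterior, and $w$ must be estimated. For $w_k=f_k/n$, a queried counter is a size-biased draw from $p$, and its law is also close to $w*p$. This suggests choosing $\hat w$ to minimize
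\begin{equation}\label{eq:Q}
Q(v)=\sum_{c\ge0}\frac{|M\,(v*\hat p)(c)-c\,\hat p(c)|}{M+c}
\end{equation}
over probability mass functions $v$ on $\{0,\dots,n\}$. Let $W_1$ denote the Wasserstein distance.

\begin{thm}\label{thm:balanced}
Fix $D$, and consider a sequence of fixed data sets with $w_k=f_k/n$ and $J\to\infty$. Suppose that $\log n=o(J)$, that $M/\sigma$ is bounded, and that
\begin{equation}\label{eq:ui}
\lim_{x\to\infty}\limsup_{J\to\infty}\frac1n\sum_kf_kI(f_k>xM)=0.
\end{equation}
With $\hat p$ as in Theorem~\ref{thm:pyp}, $W_1(\Pi,\pi_{\hat w,\hat p})/M\to0$ in probability.
\end{thm}

See Appendix~\ref{app:balanced} for the proof. The condition on $\sigma$ is automatic if $n=O(J)$. By the proof of Proposition~\ref{prp:range}(ii), it also holds if, for $1\le x\le M$, at least a constant times $J(M/x)^\alpha$ symbols have counts in $[x/2,x]$.

Both distributions in the theorem are supported on $[0,c_1]$, and $c_1=O_P(M)$, so the conclusion is equivalent to $\E[W_1/(M+c_1)]\to0$. Since $W_1$ is convex, the conclusion passes to the posterior under any prior whose counts satisfy the hypotheses uniformly on events of probability arbitrarily close to one.

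\section{Discussion}\label{sec:disc}

When the dynamic range is small compared with $J$, the sketch carries two kinds of information about a query. The queried counters form a location sample, and the other counters reveal the noise distribution. In the regimes of Theorems~\ref{thm:pyp} and~\ref{thm:balanced}, a prior adds nothing to these in the limit. This is compatible with the worst-case analysis of \citet{BFS23b}, which concerns linear estimators with fixed coefficients.

Our results have several limitations. We assume fully random hashing and bounded losses, and the decoder has no list of the symbols in the data. The exponents in the bounds are not optimized, and we make no claim about their numerical accuracy at small $J$. We do not treat cardinality recovery.

The main open problem lies beyond the threshold of Proposition~\ref{prp:sharp}. There, a decoder can gain by matching exact values of counters across the sketch, and neither the optimal risk nor an efficient way to attain it is known to us.

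\appendix

\section{Proofs}

Throughout, $a=b/3$, and $z$ is a minimizer in \eqref{eq:scales}. For a probability mass function $g$, write $\mu_g(l,\bc)=w(l)\prod_dg(c_d-l)$. Then $\pi_{w,g}$ is the conditional law of $l$ given $\bc$ under $\mu_g$, and $\TV(\mu_g,\mu_p)\le D\,\TV(g,p)$.

\subsection{Three lemmas}

\begin{lem}\label{lem:cond}
For two laws $\mu,\mu'$ of a discrete pair $(x,y)$, and any version of $\mu'(\cdot\mid y)$,
\[
\sum_y\mu(y)\,\TV\big(\mu(\cdot\mid y),\mu'(\cdot\mid y)\big)\le2\,\TV(\mu,\mu').
\]
\end{lem}

\begin{proof}
Sum the inequality $|\mu(x,y)-\mu(y)\mu'(x\mid y)|\le|\mu(x,y)-\mu'(x,y)|+|\mu'(y)-\mu(y)|\,\mu'(x\mid y)$.
\end{proof}

The next lemma is the key estimate. Let $\lambda_k/2\le\bar\lambda_k\le\lambda_k$ with $\sum_k(\lambda_k-\bar\lambda_k)\le(J-1)/2$, and let $\bar p$ be the noise law defined by $(\bar\lambda_k)$. Let $R$ contain each $k$ independently with probability $\bar\lambda_k$, and hash $R$ into one row $Y=(Y_1,\dots,Y_J)$. Let $R_r$ be the set of symbols in the last $r$ buckets, and let $p_r$ be the conditional law of $Y_J$ given $R_r$. By symmetry, $p_r$ is also the conditional law of $Y_{J-r+1}$ given $R$ and the contents of the first $J-r$ buckets.

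\begin{lem}\label{lem:row}
With $L,\sigma,\eps$ computed from $(\lambda_k)$:
\begin{enumerate}
\item[(i)] $\sum_cp(c)^{1-a}\le3L^a$;
\item[(ii)] $\E\,\KL(p_r\|\bar p)+\E\,\TV(p_r,\bar p)\lesssim(L/(r\sigma))^a$ for $2\le r\le J$;
\item[(iii)] $\E\,\KL\big(\mathrm{Law}(Y\mid R)\,\|\,\bar p^{\otimes J}\big)\lesssim J\eps$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Put $u(c)=1+|c-z|/L$. Then $\sum_cp(c)u(c)^b\le2$ and $\sum_cu(c)^{-2}\le3L$. Since $b(1-a)/a=3-b\ge2$, H\"older's inequality gives $\sum_cp(c)^{1-a}\le2^{1-a}(3L)^a\le3L^a$.

(ii) We have $\E p_r(c)=\bar p(c)$, and we claim that
\begin{equation}\label{eq:var}
\Var\,p_r(c)\le\frac{2\bar p(c)}{r\sigma}.
\end{equation}
First take $r=2$. Let $V,V'$ be conditionally independent subsets of $R_2$, each keeping every element with probability $1/2$, and let $y,y'$ be their total counts. Then $\E p_2(c)^2=\prob[y=y'=c]$ and $y\sim\bar p$. Given $V$, the events $\{k\in V'\}$ are independent. Their probabilities are $\beta_k=1/2$ for $k\in V$, and $\beta_k=\bar\lambda_k/(2(J-\bar\lambda_k))$ for $k\notin V$. In both cases $\lambda_k/(4J)\le\beta_k\le1/2$. Now
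\begin{equation}\label{eq:bern}
|1-\beta+\beta e^{\mathrm ix}|=\{1-2\beta(1-\beta)(1-\cos x)\}^{1/2}\le1-\beta(1-\beta)(1-\cos x).
\end{equation}
So the conditional characteristic function of $y'$ is at most $e^{-\psi/8}$ in modulus. Fourier inversion gives $\prob[y'=c\mid V]\le1/\sigma$, and thus $\E p_2(c)^2\le\bar p(c)/\sigma$.

For $r>2$, we have $p_r(c)=\E[p_2(c)\mid R_r]$. The pairs $(I(k\in R_2),I(k\in R_r))$ are independent over $k$. Each consists of indicators of nested events whose probabilities have ratio $2/r$, so its squared correlation is at most $2/r$. Expand $p_2(c)$ in the orthonormal basis of products of the standardized variables $I(k\in R_2)$. Conditioning on $R_r$ maps each such product to the corresponding product for $R_r$, multiplied by the product of the correlations. Hence $\Var\,p_r(c)\le(2/r)\Var\,p_2(c)$, which proves \eqref{eq:var}.

Put $x_c=2/(r\sigma\bar p(c))$. Jensen's inequality, under the law size-biased by $p_r(c)$, and \eqref{eq:var} give
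\[
\E\Big[p_r(c)\log\frac{p_r(c)}{\bar p(c)}\Big]\le\bar p(c)\log(1+x_c)\le\frac{\bar p(c)x_c^a}{a}.
\]
Also $\E(\bar p(c)-p_r(c))_+\le\bar p(c)\min\{1,\sqrt{x_c}\}\le\bar p(c)x_c^a$.

It remains to bound $\sum_c\bar p(c)^{1-a}$. For any set of symbols, the probability that it is the content of a given bucket under $(\lambda_k)$, divided by the same probability under $(\bar\lambda_k)$, is at least
\[
\prod_k\frac{J-\lambda_k}{J-\bar\lambda_k}\ge1-\frac{\sum_k(\lambda_k-\bar\lambda_k)}{J-1}\ge\frac12.
\]
Thus $\bar p\le2p$, and $\sum_c\bar p(c)^{1-a}\le6L^a$ by (i). Summing the two bounds over $c$ proves (ii).

(iii) By the chain rule and convexity, the left side is at most $\sum_{r=1}^J\E\,\KL(p_r\|\bar p)$. The term $r=1$ is the entropy of $\bar p$. By Jensen's inequality, it is at most $a^{-1}\log\sum_c\bar p(c)^{1-a}\le\log L+O(1)$. By (ii), the other terms sum to $O(J(L/(J\sigma))^a)$.
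\end{proof}

\begin{lem}\label{lem:dec}
Let $0\le m\le J/2$ and $N_d=c_d-f$. The law of $(f,U,N_1,\dots,N_D)$ is within $O(m/J+D\eps)$ in total variation of $w\otimes\mathrm{Law}(U^\circ)\otimes p^{\otimes D}$.
\end{lem}

\begin{proof}
Remove $\kappa$ from the sketch, and reinsert it with probability $\lambda_\kappa$ using fresh hash values. The result is a free sketch, independent of $(\kappa,\bj)$. Let $(U^\circ,\bN^\circ)$ be its counters at the $m+D$ positions defining $(U,\bN)$. By symmetry, $(U^\circ,\bN^\circ)$ is independent of $\kappa$. It equals $(U,\bN)$ except with probability at most $(m+D)/J$.

Condition on the set of present symbols and on the contents of the $m$ buckets of $U^\circ$. Then $N_1^\circ,\dots,N_D^\circ$ are independent, with laws $p_{J-m},p_J,\dots,p_J$ as in Lemma~\ref{lem:row} with $\bar\lambda_k=\lambda_k$. Each of these laws is within $O(\eps)$ of $p$ in expected total variation.
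\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

Put $\eta=(AD^2\eps)^{1/2}$. We may assume $\eta\le1/4$. Let $s=\eta J/(AD)$ and $q_k=sw_k$. Then $q_k\le\eta\lambda_k$ and $\sum_kq_k=s\le J/4$, so Lemma~\ref{lem:row} applies to $\bar\lambda_k=\lambda_k-q_k$.

\paragraph{Hiding the query among probes.}
Under an auxiliary law $\mathbb P_0$, let each candidate independently be a \emph{probe} with probability $q_k$, a \emph{background} symbol with probability $\bar\lambda_k$, or absent. List the probes in uniformly random order as $\mathbf k=(k_1,\dots,k_S)$, and let $\bj_1,\dots,\bj_S\in[J]^D$ be their buckets. Let $\bC'$ be the sketch of the background, let $\bC$ be the sketch of all present symbols, and put $G=(S,\bj_1,\dots,\bj_S,\bC)$.

In the original model, declare $\kappa$ a probe, and declare every other present $k$ a probe independently with probability $q_k/\lambda_k$. List the probes in random order, and let $i^*$ be the position of $\kappa$. Since $w_k/q_k=1/s$, the probability of any outcome together with $i^*=i$ is its $\mathbb P_0$-probability times $I(i\le S)/s$. Therefore, given $G$ and $i^*=i$, the law of $f$ is $\Pi_i=\mathbb P_0[f_{k_i}\in\cdot\mid G]$. Let $\bc_i$ denote the counters of probe $i$. As $(\bC,\bj)$ is a function of $(G,i^*)$, convexity gives
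\begin{equation}\label{eq:palm}
\E\,\TV(\Pi,\pi_{w,\bar p})\le\frac1s\,\E_0\sum_{i=1}^S\TV\big(\Pi_i,\pi_{w,\bar p}(\cdot\mid\bc_i)\big).
\end{equation}

\paragraph{A reference model.}
Under $\mathbb Q$, let $S$ be Poisson with mean $s$, let the $k_i$ be independent draws from $(w_k)$, and let the $\bj_i$ be independent and uniform. Independently, let $\bC'\sim\bar p^{\otimes DJ}$. Form $\bC$ by adding $f_{k_i}$ to $\bC'$ at the buckets $\bj_i$, for each $i$.

On lists without repetitions, the likelihood ratio of $\mathbf k$ under $\mathbb P_0$ and $\mathbb Q$ is $e^s\prod_{k\notin\mathbf k}(1-q_k)$. The corresponding relative entropy is
\[
\sum_k\{q_k+(1-q_k)\log(1-q_k)\}\le\sum_kq_k^2\le\eta s.
\]
Under $\mathbb P_0$, given the background set, the rows of $\bC'$ are independent of each other and of the probes and their buckets. By the chain rule, convexity and Lemma~\ref{lem:row}(iii), the relative entropy $\Lambda$ between the two laws of $(\mathbf k,\bj_1,\dots,\bj_S,\bC')$ satisfies
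\[
\Lambda\lesssim\eta s+DJ\eps=2\eta s.
\]
By data processing and the chain rule, $\E_0\,\KL(\mathbb P_0[\mathbf k\in\cdot\mid G]\,\|\,\mathbb Q[\mathbf k\in\cdot\mid G])\le\Lambda$.

\paragraph{Dividing the entropy among the probes.}
Call a probe \emph{isolated} if it shares no bucket with another probe. This property is determined by $G$. Under $\mathbb Q$, given $G$, the counts of the isolated probes are independent with laws $\pi_{w,\bar p}(\cdot\mid\bc_i)$, because the likelihood factorizes over counters. Relative entropy with respect to a product measure is at least the sum of the marginal relative entropies. Hence
\[
\E_0\sum_{i\text{ isolated}}\KL\big(\Pi_i\,\|\,\pi_{w,\bar p}(\cdot\mid\bc_i)\big)\le\Lambda.
\]
The expected number of probes that are not isolated is at most $\E_0[S(S-1)]D/J\le s^2D/J$. Since $\E_0S=s$, the inequalities of Pinsker and Cauchy-Schwarz bound \eqref{eq:palm} by
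\[
\frac{sD}{J}+\sqrt{\frac{\Lambda}{2s}}\lesssim\sqrt\eta.
\]
Finally, $\TV(\bar p,p)\le s/J$ by coupling. Lemma~\ref{lem:dec} with $m=0$ and Lemma~\ref{lem:cond} give $\E\,\TV(\pi_{w,\bar p},\pi_{w,p})\lesssim D\eps+Ds/J\lesssim\eta$. This proves \eqref{eq:main}.

\paragraph{The flat prior.}
Let $w$ be uniform on an interval $\mathcal I$ of $H$ integers. By Lemma~\ref{lem:dec}, we may compute under $\mu_p$ at a cost $O(D\eps)$. There $\TV(\pi_{w,p},\pi_{\fl,p})=\pi_{\fl,p}(\mathcal I^c)$. Draw $f'$ from $\pi_{\fl,p}(\cdot\mid\bc)$ and put $N'_d=c_d-f'$. Given $f$ and $\bN$, the vector $\bN'$ follows $p^{\otimes D}$ conditioned to have the same differences as $\bN$. So $N_1'\sim p$, and $f'-f=N_1-N_1'$ is independent of $f$. It follows that
\[
\prob[f'\notin\mathcal I]=\E\min\{1,|N_1-N_1'|/H\}\le2(L/H)^b,
\]
which proves \eqref{eq:mainflat}.\qed

\subsection{Proof of Proposition~\ref{prp:range}}\label{app:range}

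Part (i) follows from $\sigma\ge1$ and $(\E N^b)^{1/b}\le\E N=n/J$.

For (ii), put $M=nJ^{-1/\alpha}$, so that $n^\alpha/J=M^\alpha$. Integrating the first condition in \eqref{eq:pl} gives
\[
\frac1J\sum_{f_k\le M}\lambda_kf_k\le\frac{BM}{1-\alpha},\qquad\frac1J\sum_{f_k>M}\lambda_kf_k^b\le\frac{\alpha BM^b}{\alpha-b}.
\]
Use Jensen's inequality for the small counts, and subadditivity of $x^b$ for the large ones. This yields $\E N^b\lesssim M^b$, so $L\lesssim1+M$.

For $\pi B/n\le t\le\pi$, apply the second condition with $x=\pi/t$. The symbols it counts have $1-\cos tf_k\ge1$, so $\psi(t)\ge B^{-1}(Mt/\pi)^\alpha$. Hence $1/\sigma\le B/n+O(1/M)\lesssim1/M$. Together with $\sigma\ge1$, this gives $\sigma\gtrsim1+M$.\qed

\subsection{Proof of Proposition~\ref{prp:sharp}}\label{app:sharp}

Let $V$ be the set of values in $(J,2J]$ taken by counters of the first row outside the query's bucket. Any two counts sum to more than $2J$. So each element of $V$ is the count of a symbol, other than the query, that is alone in its bucket. The counts are distinct, and therefore $\Pi(V)=0$.

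Let $\mathcal I=[1.4J,1.6J]$. Let $E$ be the event that, in every row, the query shares its bucket with exactly one other symbol, and that all these symbols and the query have counts in $\mathcal I$. Then $\prob[E]\to5^{-1}(5e)^{-D}$. On $E$, every integer $l\in\mathcal I$ has $c_d-l\in(J,2J]$, where $p$ is a positive constant. Thus $\pi_{w,p}$ is constant on $\mathcal I$, and it gives mass $O(1/J)$ to the two counts in the query's first bucket.

Given the contents of the query's $D$ buckets, on $E$, each other count belongs to $V$ with probability $(1-1/(J-1))^{J-3}\ge e^{-1}$. Consequently,
\[
\E\,\TV(\Pi,\pi_{w,p})\ge\E\,\pi_{w,p}(V)\ge\prob[E]\,(e^{-1}-o(1)).\tag*{\qed}
\]

\subsection{Proof of Theorem~\ref{thm:est}}\label{app:est}

(i) By Lemma~\ref{lem:dec}, at a cost $O(m/J+D\eps)$ we may take $(f,\bc)\sim\mu_p$ independent of $U=U^\circ$. Given $U^\circ$, Lemma~\ref{lem:cond} bounds the expected distance between $\pi_{w,\hat p}$ and $\pi_{w,p}$ by $2D\,\TV(\hat p,p)$. For the flat version, apply Lemma~\ref{lem:cond} to $p^{\otimes D}$ and $\hat p^{\otimes D}$, with $x=N_1$ and $y=(N_d-N_1)_d$.

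For the other two parts, let $\mathcal F_i$ be generated by the present symbols and the contents of the first $i$ buckets. Given $\mathcal F_{i-1}$, the counter $U_i^\circ$ has law $p_{J-i+1}$. Put $p^*=m^{-1}\sum_{i=1}^mp_{J-i+1}$. Lemma~\ref{lem:row}(ii) gives $\E\,\TV(p^*,p)\lesssim\eps$. If $\tilde g\ge0$ has sum at most one and $\hat p\ge\tilde g$ is a probability mass function, then
\begin{equation}\label{eq:split}
\TV(\hat p,p)\le\sum_c(p(c)-\tilde g(c))_+\le\TV(p^*,p)+\sum_c\min\{p(c),|\tilde g(c)-p^*(c)|\}.
\end{equation}

(ii) Take $\tilde g=\hat p$. Orthogonality of martingale differences gives $\E(\hat p(c)-p^*(c))^2\le p(c)/m$. The last sum in \eqref{eq:split} then has expectation at most
\[
\sum_c\min\{p(c),\sqrt{p(c)/m}\}\le m^{-a}\sum_cp(c)^{1-a}\le3(L/m)^a.
\]

(iii) Let $\varphi^*$ be the characteristic function of $p^*$. For each $t$, the difference $\hat\varphi(t)-\varphi^*(t)$ is an average of martingale differences. The Azuma-Hoeffding inequality, applied to the real and imaginary parts, gives
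\[
\prob\Big[|\hat\varphi(t)-\varphi^*(t)|>4\sqrt{\log(nJ)/m}\Big]\le4(nJ)^{-4}.
\]
The function $\hat\varphi-\varphi^*$ has a Lipschitz constant with expectation at most $2n$. This constant is therefore at most $nJ$ with probability at least $1-2/J$. A union bound over a grid of mesh $1/(nJ^2)$ shows that $\sup_t|\hat\varphi-\varphi^*|\le\tau$ outside an event of probability $O(1/J)$.

Suppose this bound holds. Where $|\hat\varphi|>2\tau$, the Fourier transform of $g-p^*$ has modulus at most $\tau\le|\varphi^*|$. Elsewhere its modulus is $|\varphi^*|\le3\tau$. The projection is a contraction that fixes $p^*$, so Parseval's identity gives
\[
\|\tilde g-p^*\|_2^2\le\frac{3\tau}{2\pi}\int_{-\pi}^\pi|\varphi^*(t)|\,\dd t.
\]
The set $R_r$ contains each $k$ independently with probability $r\lambda_k/J$. By \eqref{eq:bern} with $\beta=1/r$, the characteristic function of $p_r$ has expected modulus at most $e^{-(1-1/r)\psi}$. So the right side has expectation at most $3\tau/\sigma$.

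For $x\ge1$, split the last sum in \eqref{eq:split} according to whether $|c-z|>x$. By the inequalities of Markov and Cauchy-Schwarz, its expectation is at most
\[
(L/x)^b+3\sqrt{x\tau/\sigma}+O(1/J).
\]
We may assume $\tau L/\sigma<1$. Choosing $x=L(\tau L/\sigma)^{-1/3}$ completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:minimax}}\label{app:minimax}

The first expression in \eqref{eq:pitman} shows that $|r_\ell(g)-r_\ell(p)|\le D\,\TV(g,p)$ for all $g$.

\paragraph{Upper bound.}
By equivariance, $\hat f-f$ is a function of $(U,\bN)$ alone, so we may take $f=0$. Adding the query as a candidate with count zero changes neither $p$ nor $\psi$. By Lemma~\ref{lem:dec}, at a cost $O(D\delta)$ we may take $\bN\sim p^{\otimes D}$ independent of $U$. Given $U$, the risk of $\hat f$ under $\hat p^{\otimes D}$ is at most $r_\ell(\hat p)+1/J$. Its risk under $p^{\otimes D}$ is therefore at most $r_\ell(p)+1/J+2D\,\TV(\hat p,p)$. This proves \eqref{eq:upper}.

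\paragraph{Lower bound.}
Subtracting the known $f_0$ from the queried counters, we may take $f_0=0$. Add to the data set a Poisson profile with $\nu(l)=\eta/H$ for $l\in[H]$, and draw the query's count uniformly from $[H]$. This model has $A=1/\eta$. Mark its other quantities with a prime. Then $\TV(p',p)\le\eta$ and $\sigma'\ge\sigma$. Also
\[
\E|N'-z|^b\le L^b+\eta H^b\le3L^b,
\]
so $L'\lesssim L$ and $\eps'\lesssim\eps$. For any decoder, the average risk in this model satisfies
\[
\E\sum_l\ell(\tilde f-l)\Pi(l)\ge\E\inf_u\sum_l\ell(u-l)\pi_{\fl,p'}(l\mid\bc)-\E\,\TV(\Pi,\pi_{\fl,p'}).
\]
By Lemma~\ref{lem:dec}, the first term on the right is $r_\ell(p')+O(D\eps)$, which is at least $r_\ell(p)-O(D\eps+D\eta)$. By \eqref{eq:mainflat}, the second term is $O((D^2\eps/\eta)^{1/4}+\eta^{b/2})$. By Chebyshev's inequality, the random configuration lies outside $\mathcal N_\eta$ with probability at most $1/(\eta J)\le\eps/\eta$. We may assume $D^2\eps/\eta\le1$, and then \eqref{eq:lower} follows.

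\paragraph{Uniformity.}
The same computations show that each data set in $\mathcal N_\eta$ has $\TV(p',p)\le2\eta$, $\sigma'\ge\sigma$ and $L'\lesssim L$. Its total count, excluding the query, is at most $5(n+J)$. Thus the mean of $p'$ is $O(n)$, which changes the proof of Theorem~\ref{thm:est}(iii) only by a constant factor in the failure probability. Along a regular sequence, Theorem~\ref{thm:est} therefore gives $\delta'\to0$ uniformly over $\mathcal N_\eta$. By \eqref{eq:upper}, the maximal risk of $\hat f$ is at most $r_\ell(p)+2D\eta+o(1)$.\qed

\subsection{Proof of Theorem~\ref{thm:pyp}}\label{app:pyp}

Write $f=f_{X_{n+1}}$. The distribution $\pi_{\fl,\hat p}$ does not depend on $\alpha$. By convexity and dominated convergence, it suffices to treat one $\alpha$-stable prior. Put $b=\alpha/2$ and $M=nJ^{-1/\alpha}$. Passing to subsequences, we may assume that either $M\to0$ or $M\ge M_0>0$.

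We use three standard facts about $\mathrm{PYP}(\alpha,0)$ \citep[Chapter 3]{Pit06}, where $(x)_{(l)}$ is the rising factorial. First, a given partition of $[n+1]$ into blocks of sizes $n_1,\dots,n_k$ has probability $\alpha^{k-1}(k-1)!\prod_i(1-\alpha)_{(n_i-1)}/n!$. Second, the number $K_n$ of distinct symbols is such that $K_n/n^\alpha$ converges almost surely to a positive finite limit. Third, $f/n$ converges in law to $\mathrm{Beta}(1-\alpha,\alpha)$.

\paragraph{Sparse sketches.}
If $M\to0$, then $K_n/J\to0$ in probability, under any $\alpha$-stable prior. With probability tending to one, $c_1=\dots=c_D=f$ and a fraction $1-o(1)$ of the $U_i$ vanish. Then $|\hat\varphi|>2\tau$ everywhere, so $\hat p$ is the empirical distribution and $\hat p(0)\to1$. Both distributions in the theorem concentrate at $c_1$. From now on $M\ge M_0$, and in particular $n\to\infty$.

\paragraph{A Poisson representation.}
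Take the prior $\mathrm{PYP}(\alpha,0)$. Let $\xi_l$ be the number of symbols, other than $X_{n+1}$, that occur $l$ times. Put $K=\sum_l\xi_l$ and $|\xi|=\sum_ll\xi_l$. Define
\[
\varrho(l)=\frac{\alpha(1-\alpha)_{(l-1)}}{l!}\asymp l^{-1-\alpha},\qquad u(l)=\frac{(1-\alpha)_{(l)}}{l!}\sim\frac{l^{-\alpha}}{\Gamma(1-\alpha)}.
\]
The function $u$ is decreasing on $\N_0$, and we set $u(l)=0$ for $l<0$. Counting partitions gives
\[
\prob[f,\xi]=K!\,u(f)\prod_{l=1}^n\frac{\varrho(l)^{\xi_l}}{\xi_l!}\qquad\text{when }f+|\xi|=n.
\]
Given $(f,\xi)$, draw $\Theta\sim\mathrm{Gamma}(K+1,1)$. Conditionally on $\Theta=\theta$, the law of $\xi$ is that of independent Poisson variables with means $\theta\varrho(l)$, $l\in[n]$, reweighted by $u(n-|\xi|)$. Moreover,
\begin{equation}\label{eq:tight}
\lim_{\zeta\to0}\limsup_{J\to\infty}\prob\big[\Theta/n^\alpha\notin[\zeta,1/\zeta]\text{ or }f<2\zeta n\big]=0.
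\end{equation}

Fix $\zeta\in(0,1)$, $\theta\in[\zeta n^\alpha,n^\alpha/\zeta]$ and $y\ge1/M_0$, and put $H=\lceil yM\rceil=o(n)$. In the next two steps, constants may depend on $(\alpha,\zeta,M_0,D)$, and all bounds are uniform in $\theta$.

\paragraph{The Poisson model.}
Let $\mathbb P^*$ be the Poisson profile model with $\nu(l)=\theta\varrho(l)/J$ on $[n]$, and with a query count $f^*$ uniform on $[H]$. Denote its sketch by $\bC^*$, its queried counters by $\bc^*$ and its posterior by $\Pi^*$. This model satisfies \eqref{eq:pl}, so $L\lesssim M\lesssim\sigma$. Its mean counter is $O(n/J)$, which is eventually at most $n$. Since $\nu(l)\asymp M^\alpha l^{-1-\alpha}$, it has $A\lesssim1+y^\alpha$. Theorems~\ref{thm:main} and~\ref{thm:est} give
\begin{equation}\label{eq:star}
\E^*\,\TV\big(\Pi^*,\pi_{\fl,\hat p}(\cdot\mid\bc^*)\big)\lesssim y^{-b}+o(1).
\end{equation}

We also need $\mathbb P^*[|\xi|\le n]\gtrsim1$. The symbols with counts at most $xn$ have expected total count $O(x^{1-\alpha}n)$, which is at most $n/2$ for a small constant $x$. Independently, there are no larger symbols with probability at least $\exp(-O(x^{-\alpha}))$. Markov's inequality gives the claim. Consequently,
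\[
Z:=\E^*u(n-|\xi|)\ge u(n)\,\mathbb P^*[|\xi|\le n]\gtrsim n^{-\alpha}.
\]

\paragraph{Splitting the query.}
Return to the PYP, given $\Theta=\theta$. Draw $f^*$ uniformly from $[H]$, independently of everything else, and put $f_0=f-f^*$. Obtain $\bC^*$ from $\bC$ by subtracting $f_0$ from the queried counters. The joint law of $\xi$, $f^*$ and the hash values has density $u(f_0+f^*)/Z$ with respect to $\mathbb P^*$. Here $f_0$ equals $n$ minus the row sum of $\bC^*$, so it is a function of $\bC^*$.

On the event $E=\{f_0\ge\zeta n\}$, this density is $O(1)$. Also, for given $f_0\ge\zeta n$, it is constant in $f^*\in[H]$ up to a factor $1+o(1)$, because $H=o(n)$. So on $E$ the conditional law of $f^*$ given $(\bC^*,\bj,\Theta)$ is within $o(1)$ of $\Pi^*$, and \eqref{eq:star} transfers to the PYP up to a constant factor.

Now shift by $f_0$. The estimator $\hat p$ is the same for $\bC$ and $\bC^*$, and $\pi_{\fl,\hat p}$ is equivariant. Thus
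\[
\E\Big[\TV\big(\prob[f\in\cdot\mid\bC^*,\bj,\Theta],\pi_{\fl,\hat p}(\cdot\mid\bc)\big)I(E)\,\Big|\,\Theta=\theta\Big]\lesssim y^{-b}+o(1).
\]
The pair $(\bC,\bj)$ is a function of $(\bC^*,\bj)$. By convexity, conditioning on $(\bC,\bj)$ alone can only reduce the expected distance to $\pi_{\fl,\hat p}(\cdot\mid\bc)$. For large $J$, the event $E$ contains $\{f\ge2\zeta n\}$. Let $J\to\infty$, then $y\to\infty$, then $\zeta\to0$, and use \eqref{eq:tight}. This proves the theorem for $\mathrm{PYP}(\alpha,0)$.

\paragraph{General $\alpha$-stable priors.}
Let $\Gamma_0$ be the density of the ranked probabilities with respect to their law under $\mathrm{PYP}(\alpha,0)$. Given $\zeta>0$, choose a bounded, positive, continuous function $\Gamma_1$ of finitely many ranked probabilities with $\E|\Gamma_0-\Gamma_1|\le\zeta$.

The ranked counters of the first row, divided by $n$, converge in probability to the ranked probabilities. Indeed, any fixed number of atoms eventually occupy distinct buckets with high probability, and the remaining mass can be made arbitrarily small. Let $\Gamma_J$ be $\Gamma_1$ evaluated at these normalized counters. Then $\limsup_J\E|\Gamma_0-\Gamma_J|\le\zeta$.

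Reweighting the PYP model by $\Gamma_J/\E\Gamma_J$ leaves its posterior unchanged, since $\Gamma_J$ is a positive function of the sketch. The reweighted model is within $O(\zeta)+o(1)$ in total variation of the model with density $\Gamma_0$. By Lemma~\ref{lem:cond}, the posteriors under the two priors differ by $O(\zeta)+o(1)$ in expected total variation. Finally, the distance between the PYP posterior and $\pi_{\fl,\hat p}$ still tends to zero in probability under the fixed density $\Gamma_0$. Let $\zeta\to0$.\qed

\subsection{Proof of Theorem~\ref{thm:balanced}}\label{app:balanced}

Since $L\le1+M\lesssim\sigma$, the sequence is regular and $\delta\to0$. Conditioning $(w_k)$ on $\{f_k\le xM\}$, for large $x$, gives a query law with $A\le2x$. By \eqref{eq:ui}, it is arbitrarily close to $(w_k)$ in total variation. Theorem~\ref{thm:main} and Lemmas~\ref{lem:cond} and~\ref{lem:dec} then yield $\E\,\TV(\Pi,\pi_{w,p})\to0$. Also $\max_dc_d=O_P(M)$. It therefore suffices to compare $\pi_{w,p}$ with $\pi_{\hat w,\hat p}$. By Lemma~\ref{lem:dec}, we may take $(f,\bc)\sim\mu_p$ independent of $(\hat w,\hat p)$.

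\paragraph{Fitting the queried counter.}
Let $p^{(k)}$ be the noise law with symbol $k$ removed, so that $\TV(p^{(k)},p)\le1/J$. Then
\[
c\,p(c)=\E[N\,I(N=c)]=M\sum_kw_k\,p^{(k)}(c-f_k).
\]
Let $Q_0$ be \eqref{eq:Q} with $p$ in place of $\hat p$. The identity gives $Q_0(w)\le2/J$, and $|Q(v)-Q_0(v)|\le4\,\TV(\hat p,p)$ for every $v$. As $Q(\hat w)\le Q(w)$, the difference $\Delta=w-\hat w$ satisfies
\[
\sum_c\frac{M\,|(\Delta*p)(c)|}{M+c}\le Q_0(w)+Q_0(\hat w)\le\frac4J+8\,\TV(\hat p,p).
\]
Both $w*p$ and $\hat w*p$ are probability mass functions, and the first is tight on the scale $M$. Hence $\eta:=\|\Delta*p\|_1\to0$ in probability.

\paragraph{Stability of the posterior.}
Let $\varphi$ and $\widehat\Delta$ be the Fourier transforms of $p$ and $\Delta$. Use \eqref{eq:bern} with $\beta=1/J\le1/8$, together with $1-x\ge e^{-2x}$ on $[0,1/2]$. This gives $e^{-2\psi}\le|\varphi|\le e^{-\psi/2}$. Since $|\widehat\Delta\varphi|\le\eta$, for $\vartheta=1/(8(D+1))$ we get
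\[
|\widehat\Delta|\le\min\{2,\eta e^{2\psi}\}\le2\eta^\vartheta e^{2\vartheta\psi}.
\]
The function $\sqrt\psi$ is subadditive by Minkowski's inequality, and $\psi(y/M)\le|y|$. Hence
\[
\psi(t_1+\dots+t_D+y/M)\le(D+1)\Big(\sum_d\psi(t_d)+|y|\Big).
\]
For real $y$, define $F_y(\bc)=\sum_le^{\mathrm iyl/M}\Delta(l)\prod_dp(c_d-l)$. Its Fourier transform on $\Z^D$ is $\widehat\Delta(t_1+\dots+t_D+y/M)\prod_d\varphi(t_d)$. By inversion,
\[
\sup_{\bc}|F_y(\bc)|\le2\eta^\vartheta e^{|y|/4}\Big(\frac1{2\pi}\int_{-\pi}^\pi e^{-\psi(t)/4}\,\dd t\Big)^D\le2\eta^\vartheta e^{|y|/4}\sigma^{-D}.
\]
For fixed $x$, the box $\mathcal B=[0,xM]^D\cap\Z^D$ has $O(\sigma^D)$ points. Therefore $\sum_{\mathcal B}|F_y|\to0$ in probability. The same holds for
\[
\tilde F_y(\bc)=\sum_le^{\mathrm iyl/M}\Big\{w(l)\prod_dp(c_d-l)-\hat w(l)\prod_d\hat p(c_d-l)\Big\},
\]
because $\|\tilde F_y-F_y\|_1\le2D\,\TV(\hat p,p)$. Writing $\mu_p(\bc)$ for the marginal law of $\bc$, we have
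\[
\mu_p(\bc)\,\Big|\sum_le^{\mathrm iyl/M}\{\pi_{w,p}(l\mid\bc)-\pi_{\hat w,\hat p}(l\mid\bc)\}\Big|\le|\tilde F_y(\bc)|+|\tilde F_0(\bc)|.
\]
So, on $\{\bc\in\mathcal B\}$, the characteristic functions of the two laws of $l/M$ differ by $o_P(1)$ at each $y$. On this event both laws are supported on $[0,x]$. The $1$-Lipschitz functions on $[0,x]$ can be approximated uniformly, to any given accuracy, by trigonometric polynomials with a fixed finite set of frequencies and bounded nonconstant coefficients. Hence $I(\bc\in\mathcal B)\,W_1(\pi_{w,p},\pi_{\hat w,\hat p})/M\to0$ in probability. Letting $x\to\infty$ completes the proof.\qed

\begin{thebibliography}{99}\small

\bibitem[Ammous et~al.(2023)]{ADD23}
S.~Ammous, J.~Dedecker and C.~Duval. Adaptive directional estimator of the density in $\mathbb R^d$ for independent and mixing sequences. arXiv:2305.13572, 2023.

\bibitem[Beraha et~al.(2023a)]{BFS23a}
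M.~Beraha, S.~Favaro and M.~Sesia. Random measure priors in Bayesian recovery from sketches. arXiv:2303.15029, 2023.

\bibitem[Beraha et~al.(2023b)]{BFS23b}
M.~Beraha, S.~Favaro and M.~Sesia. A smoothed-Bayesian approach to frequency recovery from sketched data. arXiv:2309.15408, 2023.

\bibitem[Cai et~al.(2018)]{CMA18}
D.~Cai, M.~Mitzenmacher and R.~P.~Adams. A Bayesian nonparametric view on count-min sketch. \emph{NeurIPS}, 2018.

\bibitem[Cormode and Muthukrishnan(2005)]{CM05}
G.~Cormode and S.~Muthukrishnan. An improved data stream summary: the count-min sketch and its applications. \emph{Journal of Algorithms}, 55, 2005.

\bibitem[Csisz\'ar(1984)]{Csi84}
I.~Csisz\'ar. Sanov property, generalized I-projection and a conditional limit theorem. \emph{Annals of Probability}, 12, 1984.

\bibitem[Diakonikolas et~al.(2015)]{DKS15}
I.~Diakonikolas, D.~M.~Kane and A.~Stewart. Optimal learning via the Fourier transform for sums of independent integer random variables. arXiv:1505.00662, 2015.

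\bibitem[Dolera et~al.(2021)]{DFP21}
E.~Dolera, S.~Favaro and S.~Peluchetti. A Bayesian nonparametric approach to count-min sketch under power-law data streams. \emph{AISTATS}, 2021.

\bibitem[Dolera et~al.(2023)]{DFP23}
E.~Dolera, S.~Favaro and S.~Peluchetti. Learning-augmented count-min sketches via Bayesian nonparametrics. \emph{Journal of Machine Learning Research}, 24, 2023.

\bibitem[Esseen(1968)]{Ess68}
C.~G.~Esseen. On the concentration function of a sum of independent random variables. \emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete}, 9, 1968.

\bibitem[Gavalakis and Kontoyiannis(2021)]{GK21}
L.~Gavalakis and I.~Kontoyiannis. An information-theoretic proof of a finite de Finetti theorem. \emph{Electronic Communications in Probability}, 26, 2021.

\bibitem[Greenshtein and Ritov(2009)]{GR09}
E.~Greenshtein and Y.~Ritov. Asymptotic efficiency of simple decisions for the compound decision problem. In \emph{Optimality: The Third Erich L. Lehmann Symposium}, IMS, 2009.

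\bibitem[Han and Niles-Weed(2024)]{HNW24}
Y.~Han and J.~Niles-Weed. Approximate independence of permutation mixtures. arXiv:2408.09341, 2024.

\bibitem[Liang and Han(2025)]{LH25}
Y.~Liang and Y.~Han. Sharp mean-field analysis of permutation mixtures and permutation-invariant decisions. arXiv:2509.12584, 2025.

\bibitem[Lu et~al.(2008)]{Lu08}
Y.~Lu, A.~Montanari, B.~Prabhakar, S.~Dharmapurikar and A.~Kabbani. Counter braids: a novel counter architecture for per-flow measurement. \emph{SIGMETRICS}, 2008.

\bibitem[Pitman(1939)]{Pit39}
E.~J.~G.~Pitman. The estimation of the location and scale parameters of a continuous population of any given form. \emph{Biometrika}, 30, 1939.

\bibitem[Pitman(2003)]{Pit03}
J.~Pitman. Poisson-Kingman partitions. In \emph{Statistics and Science: A Festschrift for Terry Speed}, IMS, 2003.

\bibitem[Pitman(2006)]{Pit06}
J.~Pitman. \emph{Combinatorial Stochastic Processes}. Springer, 2006.

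\bibitem[Pitman and Yor(1997)]{PY97}
J.~Pitman and M.~Yor. The two-parameter Poisson-Dirichlet distribution derived from a stable subordinator. \emph{Annals of Probability}, 25, 1997.

\bibitem[Sesia and Favaro(2022)]{SF22}
M.~Sesia and S.~Favaro. Conformal frequency estimation with sketched data. \emph{NeurIPS}, 2022.

\bibitem[Ting(2018)]{Ting18}
D.~Ting. Count-Min: optimal estimation and tight error bounds using empirical error distributions. \emph{KDD}, 2018. arXiv:1811.04150.

\bibitem[Witsenhausen(1975)]{Wit75}
H.~S.~Witsenhausen. On sequences of pairs of dependent random variables. \emph{SIAM Journal on Applied Mathematics}, 28, 1975.

\end{thebibliography}

\end{document}
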